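\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsfonts}

\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{Tr}
\def\CC{{\cal C}}
\def\E{{\cal E}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\F{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\medskip}
\def\tm#1{\item[{\rm (#1)}]}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-3mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Automorphisms of cyclotomic schemes\\ with a pure group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
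A cyclotomic scheme over a finite commutative ring $R$ is normal if its automorphisms lie in $\AGaL_1(R)$. For local rings, Evdokimov and Ponomarenko found a necessary condition of normality and left open whether it is sufficient. We prove that it is sufficient for every local ring of odd characteristic other than a field; this identifies all normal cyclotomic schemes of odd degree. We also prove that sufficiency fails over every residue field of even order. In even characteristic we determine for which residue fields additivity and the Jordan identity survive, and we settle the remaining Galois rings.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $K$ be a group of units of a ring $R$.\footnote{All rings in this paper are finite and commutative and have an identity.} Color each pair $(x,y)\in R\times R$ by the set $K(y-x)$. The color classes form an association scheme $\CC=\cyc(K,R)$, known as a {\it cyclotomic scheme}. Its automorphism group $\aut(\CC)$ consists of the mappings $f:R\to R$ for which
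\begin{equation}\label{e:aut}
f(x)-f(y)\in K(x-y),\qquad x,y\in R
\end{equation}
(such a mapping is automatically bijective).

These schemes go back to Delsarte \cite{D} for fields and to Goldbach and Claasen \cite{GC} for rings. When $R$ is a field and $K\ne R^\times$, a theorem of McConnel \cite{M}, which extends one of Carlitz \cite{C}, says that every solution of (\ref{e:aut}) belongs to the group $\AGaL_1(R)$ of the mappings $x\mapsto a\sigma(x)+b$ with $a\in R^\times$, $b\in R$, $\sigma\in\aut(R)$. Evdokimov and Ponomarenko determined when the same holds for $R=\ZZ_n$ in \cite{EP02}, and took up arbitrary rings in \cite{EP08}. The following two notions are theirs.

\begin{definition}
The scheme $\cyc(K,R)$ is {\em normal} if its automorphism group is contained in $\AGaL_1(R)$. For a local ring $R$, the group $K$ is {\em pure} if it contains no set $1+I$ with $I$ a nonzero ideal of $R$.
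\end{definition}

Let $R=\prod_iR_i$ with $R_i$ local, and set $K_i=K\cap R_i^\times$, where $R_i^\times$ is viewed as a direct factor of $R^\times$. By \cite[Theorem~1.2]{EP08}, the scheme $\cyc(K,R)$ is normal iff all the schemes $\cyc(K_i,R_i)$ are. So suppose that $R$ is local, is not a field, and has a residue field of order $q$. According to \cite[Theorem~1.3]{EP08}, normality forces $K$ to be pure if $q>2$, and implies a weaker condition if $q=2$. The sufficiency of this necessary condition was left open there. It was proved for {\it strongly pure} groups, those which stay pure as the annihilator of the radical is repeatedly factored out \cite[Theorem~6.2]{EP08}. This covers the Galois rings of odd characteristic, but already misses pure groups in the rings $\F_q[X]/(X^n)$.

We know of no later progress on the question. The paper \cite{EP09} develops the theory of pure Schur rings over products of Galois rings. The recent paper \cite{WX} applies the case $R=\ZZ_n$ to cyclic codes and still describes the result for general rings as partial. Our first theorem removes the extra hypothesis in odd characteristic.

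\begin{theorem}\label{t:odd}
Over any local ring $R$ of odd characteristic that is not a field, normality of $\cyc(K,R)$ is equivalent to purity of $K$.
\end{theorem}

If $R$ is a field and $K=R^\times$, then $\aut(\CC)$ is the full symmetric group, which lies in $\AGaL_1(R)$ only for $|R|\le4$. Hence Theorem~\ref{t:odd}, McConnel's theorem and the reduction to local rings give a complete classification in odd degree.

\begin{theorem}\label{t:list}
Let $R=\prod_iR_i$ be a ring of odd order with local factors $R_i$. Then $\cyc(K,R)$ is normal iff each index $i$ satisfies one of the following conditions:
\begin{enumerate}
\tm{1} $R_i$ is a field, and $K_i\ne R_i^\times$ or $|R_i|=3$,
\tm{2} $R_i$ is not a field, and $K_i$ is pure.\bull
\end{enumerate}
\end{theorem}

Theorem~\ref{t:odd} comes from a statement that also deals with even characteristic. Normality means that the stabilizer $\aut(\CC)_{0,1}$ of the points $0$ and $1$ consists of ring automorphisms. By a {\it Jordan automorphism} of $R$ we mean an additive bijection $f$ such that $f(1)=1$ and $f(x^2y)=f(x)^2f(y)$ for all $x,y$. The Teichm\"uller group of $R$ is denoted by $\T$.

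\begin{theorem}\label{t:main}
Let $R$ be a local ring that is not a field, $q$ the order of its residue field, $K\le R^\times$ a pure group, and $f\in\aut(\cyc(K,R))_{0,1}$.
\begin{enumerate}
\tm{1} If $q\ne2$, then $f$ is additive and $f(tx)=f(t)f(x)$ for all $t\in\T$, $x\in R$.
\tm{2} If $q\ne2,4$, then $f$ is a Jordan automorphism.
\tm{3} If $q$ is odd, then $f$ is a ring automorphism.
\end{enumerate}
\end{theorem}

Each of the three statements fails for every value of $q$ that it excludes.

\begin{theorem}\label{t:ex}
In each of the cases below there exist a pure subgroup $K$ of index $2$ in $R^\times$ and $f\in\aut(\cyc(K,R))_{0,1}$ with the indicated property:
\begin{enumerate}
\tm{1} $R=\F_2[X]/(X^6)$, and $f$ is not additive,
\tm{2} $R=\F_4[X]/(X^6)$, and $f(X^2)\ne f(X)^2$,
\tm{3} $R=\F_q[X,Y]/(X^4,Y^4)$ with $q$ any power of $2$, and $f(XY)\ne f(X)f(Y)$.
\end{enumerate}
\end{theorem}

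Thus the question of \cite{EP08} is answered for every residue field: purity implies normality for all local non-fields with residue field $\F_q$ precisely when $q$ is odd. Nevertheless, purity remains the right condition for several problems in even characteristic.

\begin{theorem}\label{t:even}
Let $R$ be a local ring that is not a field, and let $q>2$. Then
\begin{enumerate}
\tm{1} the translations of $R$ form a normal subgroup of $\aut(\cyc(K,R))$ iff $K$ is pure,
\tm{2} if $R$ is a Galois ring, or if $\rad(R)$ is principal and $q\ne4$, then $\cyc(K,R)$ is normal iff $K$ is pure.
\end{enumerate}
\end{theorem}

The Galois rings with $q=2$ are the rings $\ZZ_{2^n}$, which are covered by \cite[Theorem~6.1]{EP02}. So the normal cyclotomic schemes are now known over all Galois rings. We do not obtain a list of them over arbitrary local rings of even characteristic. For even $q\ge8$ and pure $K$, Theorem~\ref{t:main} identifies $\aut(\CC)_{0,1}$ with the group of Jordan automorphisms preserving each orbit of $K$, and what remains is to decide when all of these are multiplicative.

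The proof in \cite{EP08} passes to quotient rings, where purity may be lost. We stay in the ring $R$ throughout. A comparison of cross-ratios shows that an automorphism normalizes $\T$ up to an element of a certain $p$-group $P$. Thompson's $A\times B$ lemma then shows that $\T$ centralizes $P$, and additivity follows. An additive automorphism defines a second multiplication on $R$, which we compare with the original one by descending induction on the powers of the radical.
\vspace{2mm}

Section~\ref{s:prel} contains elementary consequences of purity. The cross-ratio argument is given in Section~\ref{s:first}. Statement (1) of Theorem~\ref{t:main} is proved in Section~\ref{s:add}, and the other two statements, together with Theorems~\ref{t:odd} and~\ref{t:even}, in Section~\ref{s:mult}. The examples are constructed in Section~\ref{s:ex}. The theorems of Hua and Thompson that we use are stated in Section~\ref{s:app}.
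\vspace{2mm}

{\bf Notations.}
For a local ring $R$ we write $M=\rad(R)$, $M^0=R$, $\F=R/M$ and $|\F|=q=p^r$, where $p$ is a prime. The image of $x\in R$ in $\F$ is $\bar x$.

The annihilator of $M$ is denoted by $I_0$, and the group $1+M$ by $\U$.

The trace mapping from $\F$ to $\F_p$ is denoted by $\tr$.

Permutations are written to the left of their arguments.

\section{Local rings and pure groups}\label{s:prel}

\subsection{Local rings.}
From now on $R$ is a local ring that is not a field. We use the standard decomposition $R^\times=\T\times\U$, in which $\U$ is a $p$-group and $\T$ is mapped isomorphically onto $\F^\times$ (see \cite{MD}). The two orders being coprime, $K=(K\cap\T)\times(K\cap\U)$. Denote by $W$ the additive span of $\T$. It is a subring, and $R=W+M$.

The ideal $I_0$ is nonzero, lies in $M$, and is a vector space over $\F$. The elements of $\U$ act on it trivially, and $(1+z)(1+z')=1+z+z'$ for $z,z'\in I_0$. Therefore
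$$
H=\{z\in I_0:\ 1+z\in K\}
$$
is an additive group.

\begin{lemma}\label{l:pure}
Suppose that $K$ is pure.
\begin{enumerate}
\tm{1} If $z\in I_0$ and $\F^\times z\subset H$, then $z=0$.
\tm{2} For every nonzero $z\in I_0$ there is a nontrivial additive character $\psi$ of $\F$ such that $(1+cz)K=(1+c'z)K$ implies $\psi(c)=\psi(c')$.
\tm{3} If $d\in M$ and $1+dw\in K$ for all $w$ in some coset of $M$, then $d\in I_0$.
\end{enumerate}
\end{lemma}
\proof Statement (1) holds because $\F z$ is an ideal. By (1), the group $\{c\in\F:\ cz\in H\}$ is proper when $z\ne0$, and any nontrivial character that is trivial on it satisfies (2). In (3), fix $w$ in the coset. Dividing $1+dw+dM\subset K$ by $1+dw$ gives $1+dM\subset K$, whence $dM=0$.\bull

\subsection{Automorphisms.}
Set $G=\aut(\cyc(K,R))$. By (\ref{e:aut}), an element $f$ of $G$ maps each coset $x+I$ of an ideal $I$ onto $f(x)+I$. In particular, it induces a permutation of $\F$. It also follows from (\ref{e:aut}) that for $a\in R^\times$ and $b\in R$ the mapping
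\begin{equation}\label{e:norm}
f_{a,b}(x)=\frac{f(ax+b)-f(b)}{f(a+b)-f(b)}
\end{equation}
belongs to $G_{0,1}$. Since $f(x)=kf_{1,0}(x)+f(0)$ with $k\in K$, the scheme is normal iff $G_{0,1}\le\aut(R)$.

The next lemma is a variant of \cite[Lemma~3.3]{EP08}.

\begin{lemma}\label{l:nonpure}
If $q>2$ and $K$ is not pure, then some $f\in G$ fixes $0$ and is not additive.
\end{lemma}
\proof Take a nonzero $z$ such that $1+Rz\subset K$. Set $f(x)=x+z$ for $x\in\U$, and $f(x)=x$ otherwise. The difference $x-y$ is unchanged by $f$ if it lies in $M$, and is changed by an element of $Rz$ if it is a unit. So $f\in G$. The set $R\setminus\U$ of fixed points of $f$ is a proper subset containing more than half of $R$. It is therefore not a subgroup, and $f$ is not additive.\bull

\section{Increments of an automorphism}\label{s:first}

In Sections~\ref{s:first}--\ref{s:mult} we assume, unless stated otherwise, that $q>2$, that $K$ is pure and that $f\in G_{0,1}$. The permutation of $\F$ induced by $f$ is denoted by $\sigma$.

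\begin{lemma}\label{l:res}
We have $\sigma\in\aut(\F)$. Moreover, $f(x+cz)-f(x)=\sigma(c)f(z)$ for all $x\in R$, $c\in\F$ and $z\in I_0$.
\end{lemma}
\proof Fix a nonzero $z\in I_0$ and take $\psi$ from Lemma~\ref{l:pure}. For $x\in R$ define a permutation $L_x$ of $\F$ by $f(x+cz)-f(x)=L_x(c)z$. If $\bar y\ne\bar x$, then by (\ref{e:aut}) the units
$$
\frac{f(x+cz)-f(y)}{f(x)-f(y)}=1+\frac{L_x(c)}{\sigma(\bar x)-\sigma(\bar y)}\,z,\qquad
\frac{x+cz-y}{x-y}=1+\frac{c}{\bar x-\bar y}\,z
$$
lie in the same coset of $K$. For $\xi\in\F$ define a permutation $\varphi_\xi$ of $\F$ by $\varphi_\xi(0)=0$ and
$$
\varphi_\xi\Bigl(\frac1{\xi-\eta}\Bigr)=\frac1{\sigma(\xi)-\sigma(\eta)},\qquad\eta\ne\xi.
$$
Then
\begin{equation}\label{e:dual}
\psi(L_x(c)\varphi_{\bar x}(w))=\psi(cw),\qquad c,w\in\F.
\end{equation}
The right-hand side is a character in $w$, and $L_x$ is surjective. Hence every $\varphi_\xi$ is additive.

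In particular, $\varphi_0(1/w)=-\varphi_0(-1/w)=1/\sigma(w)$ for $w\ne0$. Note also that $\varphi_0(1)=\varphi_1(1)=1$. Let $w\ne0,-1$ and $\eta=w/(1+w)$. Then
$$
\frac1{\sigma(\eta)}=\varphi_0\Bigl(1+\frac1w\Bigr)=1+\frac1{\sigma(w)},
$$
and consequently
$$
1+\varphi_1(w)=\varphi_1\Bigl(\frac1{1-\eta}\Bigr)=\frac1{1-\sigma(\eta)}=1+\sigma(w).
$$
So the permutations $\varphi_1$ and $\sigma$ agree outside the point $-1$, and hence are equal. Thus $\sigma$ is additive, and the definition of $\varphi_\xi$ becomes $\varphi_\xi(w)=1/\sigma(1/w)$. For $\xi=1$ this says that $\sigma$ preserves inverses. By Hua's theorem (Theorem~\ref{t:hua}) we get $\sigma\in\aut(\F)$, and $\varphi_\xi=\sigma$ for all $\xi$.

Now (\ref{e:dual}) gives $\psi(L_x(c)\sigma(w))=\psi(cw)=\psi(L_0(1)\sigma(c)\sigma(w))$ for all $w$. Therefore $L_x(c)=\sigma(c)L_0(1)$, as required.\bull

We extend the second statement from $I_0$ to the whole ring. For $h\ne0$ the quotient $Rh/Mh$ is a one-dimensional space over $\F$.

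\begin{lemma}\label{l:incr}
For all $x,a,h\in R$ we have
$$
f(x+ah)-f(x)\equiv\sigma(\bar a)f(h)\pmod{Mh}.
$$
\end{lemma}
\proof If $h$ is a unit or $h\in I_0$, this follows from Lemma~\ref{l:res}. Let $h\in M\setminus I_0$, and let $n\ge1$ be maximal with $M^nh\ne0$. Choose $k\in M^n$ such that $z=hk\ne0$. Then $z\in I_0$; take the corresponding character $\psi$ from Lemma~\ref{l:pure}. Define $\lambda(x,a),\mu(y,b)\in\F$ by
\begin{align*}
f(x+ah)-f(x)&\equiv\sigma(\lambda(x,a))\,h\pmod{Mh},\\
f(y+bk)-f(y)&\equiv\sigma(\mu(y,b))\,k\pmod{Mk}.
\end{align*}
For fixed $y$ the mapping $b\mapsto\mu(y,b)$ is onto $\F$, because $f(y+Rk)=f(y)+Rk$.

Suppose that $u=x-y$ is a unit. The cross-ratio of the points $x$, $x+ah$, $y$, $y+bk$ is
$$
\frac{(u+ah-bk)\,u}{(u+ah)(u-bk)}=1+\frac{abhk}{(u+ah)(u-bk)}=1+\frac{\bar a\bar b}{\bar u^2}\,z.
$$
By the same computation, the cross-ratio of their images is $1+\sigma(\lambda(x,a)\mu(y,b)/\bar u^2)z$. The two are congruent modulo $K$ by (\ref{e:aut}). So with $\psi'=\psi\circ\sigma$ we have
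\begin{equation}\label{e:cross}
\psi'\bigl(\lambda(x,a)\mu(y,b)/\bar u^2\bigr)=\psi\bigl(\bar a\bar b/\bar u^2\bigr).
\end{equation}
Given $y\in R$ and $c\in\F$, there is at most one $\Lambda_y(c)\in\F$ such that $\psi'(\Lambda_y(c)\mu(y,b))=\psi(c\bar b)$ for all $b\in R$. It exists by (\ref{e:cross}) with $x=y+1$ and $\bar a=c$, and uniqueness shows that $\Lambda_y$ is additive. Now (\ref{e:cross}) reads
$$
\lambda(x,a)=\bar u^2\Lambda_y(\bar a/\bar u^2).
$$
Thus $\lambda(x,a)=\lambda_x(\bar a)$ for an additive mapping $\lambda_x:\F\to\F$. Furthermore, if $\bar x$, $\bar x'$, $\bar y$ are distinct, then
\begin{equation}\label{e:rho}
\lambda_{x'}(c)=\rho^2\lambda_x(c/\rho^2),\qquad\rho=\frac{\bar x'-\bar y}{\bar x-\bar y}.
\end{equation}

We claim that $\lambda_x$ is $\F$-linear. This is clear for $q=3$, so let $q\ge4$. When $x,x'$ are fixed and $y$ varies, $\rho$ runs over $\F\setminus\{0,1\}$. Hence $\lambda_x$ commutes with the multiplication by $(\rho_1/\rho_2)^2$ for all $\rho_1,\rho_2\in\F\setminus\{0,1\}$. Every element of $\F^\times$ has the form $\rho_1/\rho_2$, and every element of $\F$ is a sum of two squares. The claim follows.

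By (\ref{e:rho}) we now have $\lambda_x=\lambda_{x'}$ whenever $\bar x\ne\bar x'$, and therefore for all $x,x'$. So $\lambda(x,a)=\bar a\,\lambda(0,1)$, which is the assertion of the lemma.\bull

\section{Additivity}\label{s:add}

\subsection{Automorphisms close to the identity.}
The following lemma describes the automorphisms of the form $x\mapsto x+e(\bar x)$ with $e(\bar x)\in I_0$. An equivalent fact is obtained by means of Schur rings in the proof of \cite[Theorem~6.1]{EP08}; we give a direct argument.

\begin{lemma}\label{l:field}
Let $e:\F\to I_0$ satisfy $(e(x)-e(y))/(x-y)\in H$ for all $x\ne y$. Then $e(x)=xz+z'$ for some $z\in H$ and $z'\in I_0$.
\end{lemma}
\proof Let $\E$ be the additive group of all mappings satisfying the hypothesis, and $\E_1$ the subgroup of those satisfying the conclusion. Suppose that $\E\ne\E_1$. The $p$-group of translations of $\F$ acts on the nontrivial $p$-group $\E/\E_1$, and so fixes a nonzero element of it. Thus there is $e\in\E\setminus\E_1$ such that $e(0)=0$ and
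$$
e(x+a)-e(x)-e(a)=xz_a,\qquad x,a\in\F,
$$
where $z_a\in H$. The left-hand side is symmetric in $x$ and $a$, so $z_a=az_1$. By Lemma~\ref{l:pure}(1) we have $z_1=0$. Hence $e$ is additive and can be written as $e(x)=\sum_{i=0}^{r-1}x^{p^i}e_i$ with $e_i\in I_0$.

Since $e\notin\E_1$, we have $e_j\ne0$ for some $j>0$. By Lemma~\ref{l:pure}(1) there is an additive mapping $\theta:I_0\to\F_p$ that vanishes on $H$ but not on $\F e_j$. Write $\theta(ce_i)=\tr(cb_i)$ with $b_i\in\F$; then $b_j\ne0$. For all $x\in\F^\times$ we have
$$
0=\theta(e(x)/x)=\sum_{i,k=0}^{r-1}b_i^{p^k}x^{(p^i-1)p^k}.
$$
The $r$ base-$p$ digits of the residue of $(p^i-1)p^k$ modulo $q-1$ are obtained by a cyclic shift by $k$ places from a string of $r-i$ zeros followed by $i$ digits $p-1$. As $0<j<r$, this residue equals $p^j-1$ only for $(i,k)=(j,0)$. Linear independence of the characters of $\F^\times$ now gives $b_j=0$, a contradiction.\bull

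\subsection{The group $P$.}
Denote by $P$ the stabilizer of $0$ in $\aut(\cyc(K\cap\U,R))$.

\begin{lemma}\label{l:P}
The group $P$ is a $p$-group, and $g(tx)=tg(x)$ for all $g\in P$, $t\in\T$, $x\in R$.
\end{lemma}
\proof Every $g\in P$ acts trivially on $R/M$. Suppose that $g$ acts trivially on $R/M^i$. Since $g(x+m)\equiv g(x)+m\pmod{M^{i+1}}$ for $m\in M^i$, we have $g^n(x)\equiv x+n(g(x)-x)\pmod{M^{i+1}}$ for all $n\ge1$. So $g^p$ acts trivially on $R/M^{i+1}$. Thus $P$ is a $p$-group.

Next we show that an element $g\in P$ fixing $\U$ pointwise is the identity. Set $e(x)=g(x)-x\in M$. If $x\notin\U$, then
$$
1+\frac{e(x)}{x-y}=\frac{g(x)-g(y)}{x-y}\in K,\qquad y\in\U.
$$
Here $1/(x-y)$ runs over a coset of $M$, so $e(x)\in I_0$ by Lemma~\ref{l:pure}(3). Thus all values of $e$ lie in $I_0$, and (\ref{e:aut}) gives
$$
\frac{e(x)-e(y)}{\bar x-\bar y}\in H,\qquad\bar x\ne\bar y.
$$
If $\bar x=\bar x'$, then subtracting these inclusions for $x$ and $x'$ and varying $y$, we get $\F^\times(e(x)-e(x'))\subset H$, so that $e(x)=e(x')$. Hence $e$ may be regarded as a mapping on $\F$. It vanishes at $0$ and $1$, and so $e=0$ by Lemma~\ref{l:field}.

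The group $R^\times=\T\times\U$, acting on $R$ by multiplications, normalizes $P$. Let $g\in P$ commute with $\U$. Then $g(1)\in K\cap\U$, and $x\mapsto g(x)/g(1)$ is an element of $P$ fixing $\U$ pointwise. So $g$ is the multiplication by $g(1)$, and therefore commutes with $\T$. By Thompson's lemma (Theorem~\ref{t:thompson}), the group $\T$ centralizes $P$.\bull

\subsection{Proof of statement (1) of Theorem~\ref{t:main}.}
Let $t\in\T$, and let $t'$ be the element of $\T$ with residue $\sigma(\bar t)$. Define a permutation $g$ of $R$ by
$$
g(f(x))=t'^{-1}f(tx).
$$
Take $x\ne y$. By (\ref{e:aut}) we have $g(f(x))-g(f(y))=\kappa(f(x)-f(y))$ for some $\kappa\in\T K$. Lemma~\ref{l:incr} with $h=x-y$ gives
$$
f(tx)-f(ty)\equiv t'f(h)\equiv t'(f(x)-f(y))\pmod{Mh}.
$$
Hence $\bar\kappa=1$, that is, $\kappa\in\T K\cap\U=K\cap\U$. Thus $g\in P$.

The permutation $x\mapsto t'g(x)$ is conjugate to the multiplication by $t$, so its order divides $q-1$. By Lemma~\ref{l:P} the element $g$ commutes with the multiplication by $t'$ and has $p$-power order. Consequently $g$ is the identity, and
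$$
f(tx)=t'f(x),\qquad x\in R.
$$
In particular, $t'=f(t)$.

For $b\in R$ the automorphism $f_{1,b}$ from (\ref{e:norm}) induces the same $\sigma$ on $\F$. Applying the last equality to it and to the point $x-b$, we obtain
$$
f(tx+(1-t)b)=t'f(x)+(1-t')f(b),\qquad x,b\in R.
$$
The cases $b=0$ and $x=0$ show that the right-hand side equals $f(tx)+f((1-t)b)$. Since $q>2$, we may take $t\ne1$. Then both $t$ and $1-t$ are units, and $f$ is additive.\bull

\section{Multiplicativity and proof of Theorems~\ref{t:odd} and~\ref{t:even}}\label{s:mult}

\subsection{The second multiplication.}
By the previous section, $f$ is additive and $f(wx)=f(w)f(x)$ for all $w\in W$. Set
$$
x*y=f^{-1}(f(x)f(y)),\qquad\beta(x,y)=x*y-xy.
$$
The operation $*$ is commutative, associative and biadditive, and $w*x=wx$ for $w\in W$. Therefore $\beta$ is symmetric and $W$-bilinear, and $\beta(W,R)=0$. Both $f$ and $f^{-1}$ preserve the orbits of $K$, so $x*y\in Kxy$. In particular,
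\begin{equation}\label{e:div}
x*y\in Rxy,\qquad\beta(x,y)\in Rxy.
\end{equation}
Taking $x=1+a$ and $y=1+b$ in the inclusion $x*y\in Kxy$, we get
\begin{equation}\label{e:key}
1+\frac{\beta(a,b)}{(1+a)(1+b)}\in K,\qquad a,b\in M.
\end{equation}
Finally, the equality $(a*b)*c=(c*b)*a$ can be written as
\begin{equation}\label{e:assoc}
c\beta(a,b)+\beta(a*b,c)=a\beta(c,b)+\beta(c*b,a).
\end{equation}

\subsection{Proof of statement (3) of Theorem~\ref{t:main}.}
Let $q$ be odd. We prove by descending induction on $d\ge2$ that
\begin{equation}\label{e:indodd}
M^k\beta(M^i,M^j)=0\quad\text{whenever}\quad i,j\ge1,\ k\ge0,\ i+j+k=d.
\end{equation}
For large $d$ this follows from (\ref{e:div}). Assume it for $d+1$. Then the sets in (\ref{e:indodd}) are contained in $I_0$. Let $a\in M^i$ and $b\in M^j$.

Suppose that $k=0$. By (\ref{e:key}) applied to $ta$ and $b$, we have $t\beta(a,b)\in H$ for all $t\in\T$. So $\beta(a,b)=0$ by Lemma~\ref{l:pure}(1).

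Suppose that $k\ge1$, and let $c\in M^k$. The case just considered gives $\beta(a*b,c)=\beta(c*b,a)=0$. Hence by (\ref{e:assoc}),
$$
z:=c\beta(a,b)=a\beta(c,b)\in I_0.
$$
Set $Z(x)=\beta(x,b)/((1+x)(1+b))$ for $x\in M$. We have
$$
\frac1{1+a+c}-\frac1{1+a}\in-c\,\U,\qquad\frac1{1+a+c}-\frac1{1+c}\in-a\,\U,
$$
and therefore $Z(a+c)=Z(a)+Z(c)-2z$. Moreover, $Z(a)Z(c)\in Rcb\,\beta(a,b)=Rbz=0$ by (\ref{e:div}). It follows that
$$
1+Z(a+c)=(1+Z(a))(1+Z(c))(1-2z),
$$
and $2z\in H$ by (\ref{e:key}). Replacing $c$ by $tc$ with $t\in\T$ shows that $2\F^\times z\subset H$. As $p$ is odd, $z=0$. This proves (\ref{e:indodd}).

For $d=2$ we get $\beta(M,M)=0$. Since $R=W+M$, it follows that $\beta=0$, which means that $f$ is multiplicative.\bull

\subsection{Proof of statement (2) of Theorem~\ref{t:main}.}
In view of statement (3) we may assume that $q$ is even and $q\ge8$. Set $D(x)=\beta(x,x)$ and $D(x,y)=2\beta(x,y)$, so that $D(x+y)=D(x)+D(y)+D(x,y)$. For $s,t\in\T$, formula (\ref{e:key}) applied to $sx$ and $tx$ gives
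\begin{equation}\label{e:theta}
\Theta(x):=1+stD(x)\rho(x)\in K,\qquad\rho(x)=\frac1{(1+sx)(1+tx)},\qquad x\in M.
\end{equation}
We prove by descending induction on $d\ge1$ that for all $i,j\ge1$ and $k\ge0$,
\begin{align}
M^kD(M^i)&=0\quad\text{if}\quad i+k=d,\label{e:A}\\
M^kD(M^i,M^j)&=0\quad\text{if}\quad i+j+k=d.\label{e:B}
\end{align}
Again this holds for large $d$. Assume it for $d+1$, so that all the sets in (\ref{e:A}) and (\ref{e:B}) lie in $I_0$.
\medskip

{\it Step 1.} If $a\in M^d$, then (\ref{e:theta}) gives $stD(a)\in H$ for all $s,t$. So $D(a)=0$, which is (\ref{e:A}) for $k=0$.
\medskip

{\it Step 2.} Let $a\in M^i$ and $b\in M^j$ with $i,j\ge1$ and $i+j=d$. The elements
$$
z_0=D(a,b),\qquad z_1=bD(a),\qquad z_2=aD(b)
$$
belong to $I_0$. We have $\rho(a+b)-\rho(a)\in-(s+t)b+Mb$, and similarly with $a$ and $b$ interchanged. Also $D(a)D(b)\in Rb^2D(a)=0$. Therefore
$$
\Theta(a+b)=\Theta(a)\Theta(b)\bigl(1+stz_0-st(s+t)(z_1+z_2)\bigr).
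$$
Replace $b$ by its multiples by the elements of $\T$, and recall that $I_0$ is a vector space of characteristic $2$. By (\ref{e:theta}) we obtain
$$
st\mu z_0+st(s+t)(\mu z_1+\mu^2z_2)\in H,\qquad s,t,\mu\in\F^\times.
$$
The case $s=t=1$ shows that $z_0=0$.

The elements $st(s+t)$ generate the additive group of $\F$. Indeed, the group they generate contains the hyperplane $\{s^2+s:\ s\in\F\}=\ker(\tr)$, and hence its multiple by any cube $\gamma^3$. As $q\ge8$, we can choose $\gamma^3\ne0,1$, and then the two hyperplanes are distinct. So Lemma~\ref{l:pure}(1) gives $\mu z_1+\mu^2z_2=0$ for all $\mu$, whence $z_1=z_2=0$. This completes the proof of (\ref{e:A}), and proves (\ref{e:B}) for $k=0$.
\medskip

{\it Step 3.} Let $a\in M^i$, $b\in M^j$, $c\in M^k$ with $i,j,k\ge1$ and $i+j+k=d$. Multiplying (\ref{e:assoc}) by $2$ and using Step~2, we find that
$$
z:=cD(a,b)=aD(b,c)=bD(a,c)\in I_0.
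$$
Consider the element
$$
\Pi=\frac{\Theta(a+b+c)\,\Theta(a)\,\Theta(b)\,\Theta(c)}{\Theta(a+b)\,\Theta(a+c)\,\Theta(b+c)}\in K.
$$
Expand it as a formal power series over $W$ in the nine symbols
$$
a,\ b,\ c,\ D(a),\ D(b),\ D(c),\ D(a,b),\ D(a,c),\ D(b,c),
$$
whose values in $R$ are nilpotent. The series becomes $1$ if all the symbols containing one given letter are set to zero, and also if all six $D$-symbols are set to zero. Hence each of its nonconstant monomials involves all three letters and contains a $D$-symbol.

By (\ref{e:div}), such a monomial containing $D(a)$ has its value in $RbcD(a)$, which is zero by (\ref{e:A}). One containing $D(a,b)$ has its value in $McD(a,b)=0$, unless it is $cD(a,b)$ itself. The same applies after permuting the letters. The monomial $cD(a,b)$ arises only from the factor $\Theta(a+b+c)$, and its coefficient is $-st(s+t)$. Thus
$$
\Pi=1-3st(s+t)z.
$$
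Take $s\ne t$, so that $3st(s+t)$ is a unit. Replacing $c$ by its multiples by the elements of $\T$, we get $\F^\times z\subset H$. So $z=0$, and the induction is complete.
\medskip

For $d=1$ we obtain $D(M)=0$. Since $D(w+x)=D(x)$ for $w\in W$, it follows that $D=0$, that is, $f(x^2)=f(x)^2$ for all $x$. This holds for every element of $G_{0,1}$, in particular for the mappings $f_{u,0}$ with $u\in R^\times$. Hence $f(ux^2)f(u)=f(ux)^2$. Substituting $u=1/b$ and $x=ab$ gives
$$
f(a^2b)f(1/b)=f(a)^2,\qquad a\in R,\ b\in R^\times.
$$
The case $a=1$ shows that $f(1/b)=1/f(b)$. So $f(a^2b)=f(a)^2f(b)$ for all units $b$, and then for all $b$, because the units generate $R$ additively.\bull

\subsection{Proof of Theorems~\ref{t:odd} and~\ref{t:even}.}
Here $q>2$ and $K$ is arbitrary. A permutation that fixes $0$ normalizes the group of translations iff it is additive. So by Lemma~\ref{l:nonpure}, if $K$ is not pure, then the translations do not form a normal subgroup of $G$ and the scheme is not normal.

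Let $K$ be pure and $f\in G_{0,1}$. Statement (3) of Theorem~\ref{t:main} finishes the proof of Theorem~\ref{t:odd}, and statement (1) finishes that of Theorem~\ref{t:even}(1). If $R$ is a Galois ring, then $M=pR$, and $R=W+pR$ implies that $R=W$. Hence $f$ is multiplicative by Theorem~\ref{t:main}(1). If $M=\pi R$, then similarly $R=\sum_nW\pi^n$. For $q\ne4$, statement (2) of Theorem~\ref{t:main} gives $f(\pi^{n+2})=f(\pi)^2f(\pi^n)$. Therefore $f(w\pi^n)=f(w)f(\pi)^n$ for all $w\in W$ and $n\ge0$, and $f$ is again multiplicative.\bull

\section{Non-normal schemes with a pure group}\label{s:ex}

\subsection{A construction.}
Let $\F$ be a finite field of characteristic $2$. We consider two rings $R$, each with two ideals $J$, $N$ and an element $\pi$:
$$
\begin{array}{llll}
R=\F[X]/(X^6),&J=X^3R,&N=X^3R,&\pi=X^5,\\[1mm]
R=\F[X,Y]/(X^4,Y^4),&J=X^2Y^2R,&N=X^2R+Y^2R,&\pi=X^3Y^3.
\end{array}
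$$
The coefficient of $X^i$ (resp.\ $X^iY^j$) in $u\in R$ is denoted by $u_i$ (resp.\ $u_{ij}$). In both cases $J^2=0$, the annihilator of $J$ is $N$, and $\F\pi$ is the only minimal ideal. Moreover,
\begin{equation}\label{e:J}
J\subset Mu,\qquad u\in M\setminus N.
\end{equation}
This is obvious for the first ring. For the second one,
$$
u^2=u_{10}^2X^2+u_{01}^2Y^2+u_{11}^2X^2Y^2\ne0,
$$
so one of the elements $Y^2u^2$, $X^2u^2$, $u^2$ is a nonzero scalar multiple of $X^2Y^2$.

All exponents occurring in a square are even, so $1+\pi$ is not a square. Hence there is a homomorphism $\chi$ from $R^\times$ to the additive group of $\F_2$ with $\chi(1+\pi)=1$. Set $K=\ker(\chi)$. This group has index $2$, and it is pure because every nonzero ideal contains $\pi$. As $(1+\pi)u=u$ for $u\in M$, we have
\begin{equation}\label{e:orb}
Ku=R^\times u,\qquad u\in M.
\end{equation}
The pairing
$$
J\times R/N\to\F_2,\qquad(h,v+N)\mapsto\chi(1+hv)
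$$
is biadditive since $J^2=0$, and is nondegenerate in both arguments since $K$ is pure. So every additive mapping $R/N\to\F_2$ is given by a unique element of $J$.

\begin{lemma}\label{l:constr}
Let $B:R\times R\to\F_2$ depend only on the classes of its arguments modulo $N$ and be additive in the second argument. Suppose that
\begin{equation}\label{e:Bcond}
B(x,v)=B(y,v)\quad\text{whenever}\quad v(x-y)=1.
\end{equation}
Define $\eps(x)\in J$ by the condition that $\chi(1+\eps(x)v)=B(x,v)$ for all $v\in R$. Then $f(x)=x+\eps(x)$ is an automorphism of $\cyc(K,R)$.
\end{lemma}
\proof We verify (\ref{e:aut}). Set $u=x-y$. If $u$ is a unit, then $(f(x)-f(y))/u=1+(\eps(x)-\eps(y))/u$ lies in $K$ by (\ref{e:Bcond}). If $u\in N$, then $\eps(x)=\eps(y)$. If $u\in M\setminus N$, then $f(x)-f(y)\in u+Mu\subset Ku$ by (\ref{e:J}) and (\ref{e:orb}).\bull

When $B$ is biadditive, condition (\ref{e:Bcond}) says that $B(u,1/u)=0$ for all units $u$.

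\subsection{Proof of Theorem~\ref{t:ex}.}
Each of the three functions $B$ below satisfies $B(0,v)=B(1,v)=0$ for all $v$, so the resulting automorphism $f$ fixes $0$ and $1$. For the first ring we use the congruence
\begin{equation}\label{e:inv}
(1+aX+bX^2)^{-1}\equiv1+aX+(a^2+b)X^2\pmod N,\qquad a,b\in\F.
\end{equation}

(1) Let $R=\F_2[X]/(X^6)$ and
$$
B(x,v)=\begin{cases}
x_1x_2v_0+x_1(v_1+v_2),&\text{if }x_0=0,\\
x_1x_2v_0+x_2v_1,&\text{if }x_0=1.
\end{cases}
$$
Suppose that $v(x-y)=1$. We may assume that $x_0=0$ and $y_0=1$. By (\ref{e:inv}) we have $v_0=1$, $v_1=x_1+y_1$ and $v_1+v_2=x_2+y_2$. So $B(x,v)=x_1y_2=B(y,v)$, and Lemma~\ref{l:constr} applies. Since $B(X,1)=B(X^2,1)=0$ and $B(X+X^2,1)=1$, the mapping $f$ is not additive.
\medskip

(2) Let $R=\F_4[X]/(X^6)$ and $B(u,v)=\tr(u_1v_2+u_2v_1)$. If $u\equiv u_0(1+aX+bX^2)\pmod N$ is a unit, then (\ref{e:inv}) gives $B(u,1/u)=\tr(a^3)$. This is zero, because $a^3\in\F_2$ and the trace of $\F_4$ vanishes on $\F_2$. So Lemma~\ref{l:constr} applies. The function $B(X^2,v)=\tr(v_1)$ is nonzero, and hence $\eps(X^2)\ne0$. On the other hand, $f(X)^2=X^2+\eps(X)^2=X^2$. Thus $f(X^2)\ne f(X)^2$.
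\medskip

(3) Let $R=\F_q[X,Y]/(X^4,Y^4)$ and $B(u,v)=\tr(u_{11}(v_{00}+v_{11}))$. For a unit $u$ we have $u^2\equiv u_{00}^2\pmod N$, and so $1/u\equiv u/u_{00}^2\pmod N$. With $c=u_{11}/u_{00}$ this gives $B(u,1/u)=\tr(c+c^2)=0$, and Lemma~\ref{l:constr} applies. Here $\eps(X)=\eps(Y)=0$, whereas $\eps(XY)\ne0$. Thus $f(XY)\ne f(X)f(Y)$.\bull

\section{Appendix}\label{s:app}

\subsection{Hua's theorem.}
We need only the commutative case of the theorem; see \cite[Theorem~1.15]{A}.

\begin{theorem}\label{t:hua}
Let $\sigma$ be an additive bijection of a field such that $\sigma(1)=1$ and $\sigma(x^{-1})=\sigma(x)^{-1}$ for all $x\ne0$. Then $\sigma$ is a field automorphism.\bull
\end{theorem}

\subsection{Thompson's lemma.}
A proof of the $A\times B$ lemma in the following form is given in \cite[Theorem~4.31]{I}.

\begin{theorem}\label{t:thompson}
Let a finite group $A\times B$ act by automorphisms on a finite $p$-group $P$, where $B$ is a $p$-group and the order of $A$ is prime to $p$. If $A$ fixes every element of $P$ that is fixed by $B$, then $A$ acts trivially on $P$.\bull
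\end{theorem}

\end{document}
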